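\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Ls}{\mathcal{L}^1}
\newcommand{\Ll}{L^1_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of twice differentiability\\ for the nonlocal Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grzywny, Kassmann and Le\.zaj proved that distributional solutions of the Dirichlet problem for the generator of a unimodal L\'evy process are twice continuously differentiable if the right-hand side satisfies a Dini-type condition. We derive their theorem from one convolution identity, obtained by cutting off the fundamental solution. The proof needs no Green functions and no prior regularity theory for harmonic functions, and it works under weaker assumptions.
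\end{abstract}

MSC2020 Subject Classification: 35B65, 47G20, 60J45

\section{Introduction}

This note gives a short proof of the regularity theorem of Grzywny, Kassmann and Le\.zaj \cite[Theorem 1.2]{GKL}. The idea is easiest to see for the Laplace operator.

If $\Delta u=f$ and $f$ is Dini continuous, then $u$ is of class $C^2$, cf.\ \cite{HW,Bu}. One classical argument is to multiply the Newton kernel by a cut-off function. The product $K$ satisfies $\Delta K=R-\delta_0$ with a smooth $R$, so $u=R*u-K*f$, and only $K*f$ remains to be examined, cf.\ \cite[Section 4.4]{Ho}. For a nonlocal operator the remainder $R$ need not be smooth or compactly supported. We show that, after the large jumps are moved to the right-hand side, $R$ has small support and one continuous derivative. This is enough, because the identity can be used twice.

\medskip

We work in the setting of \cite{GKL}. Let $\nu\ge0$ be a radial non-increasing function on $\Rd\setminus\{0\}$ with $\int(1\wedge|y|^2)\nu(y)\dd y<\infty$ and $\int\nu(y)\dd y=\infty$, and let
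\[
\LL u(x)=\pv\int\big(u(x+y)-u(x)\big)\nu(y)\dd y .
\]
Let $\nu^*$ be a radial non-increasing L\'evy density such that, for some $r_0,C\ge1$,
\begin{equation}\label{growth}
\nu(r)\le\nu^*(r)\le C\nu^*(r+1),\qquad r\ge r_0 .
\end{equation}
(The infinite mass of $\nu$ and the monotonicity of $\nu^*$ are implicit in \cite{GKL}, where they are used to define $G$ and to prove Lemma 3.2, respectively.) We assume throughout:
\begin{enumerate}
\item[(A)] $\nu\in C^2(\Rd\setminus\{0\})$ and $|\nu'(r)|,|\nu''(r)|\le C\nu^*(r)$ for $r\ge r_0$.
\end{enumerate}
The space $\Ls(E)$ consists of the $u\in\Ll$ with $\int_E|u|(1\wedge\nu^*)<\infty$. By $G$ we denote the fundamental solution \eqref{Gdef}, and by $\omega_h$ the modulus of continuity of $h$ on $D$. The symbol $\int_0$ stands for the integral over some interval $(0,t_0)$.

\begin{thm}\label{main}
Let $D\subset\Rd$ be open and bounded. Assume \eqref{growth}, {\rm(A)} and $G\in C^2(\Rd\setminus\{0\})$. Let $g\in\Ls(D^c)$, and let $f$ satisfy one of the conditions
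\begin{align}
&f\in C^1(D)\quad\text{and}\quad\int_0|G'(t)|\,\omega_{\nabla f}(t)\,t^{d-1}\dd t<\infty,\label{c1}\\
&f\in C(D)\quad\text{and}\quad\int_0\big(|G'(t)|+|G''(t)|\,\omega_f(t)\big)t^{d-1}\dd t<\infty.\label{c2}
\end{align}
Then every distributional solution $u\in\Ls(\Rd)$ of
\begin{equation}\label{DP}
\LL u=f\ \text{ in }D,\qquad u=g\ \text{ in }D^c
\end{equation}
belongs to $C^2_{\mathrm{loc}}(D)$, after modification on a null set, and satisfies $\LL u=f$ at every point of $D$. The solution is unique up to a harmonic function: the difference of two solutions is annihilated by $\LL$ in $D$ and has the mean-value property inside $D$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.2]{GKL}. That theorem assumes \eqref{growth}, (A), $G\in C^2(\Rd\setminus\{0\})$, and the existence of a non-increasing function $S$ with the following properties for small $t$.
\begin{enumerate}
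\item[(i)] If $\int_0|G'|t^{d-1}\dd t=\infty$, then $G,|G'|,t|G''|\le S$ and $\int_0S\omega_{\nabla f}t^{d-1}\dd t<\infty$.
\item[(ii)] Otherwise $G\in C^3(\Rd\setminus\{0\})$, $\ G,|G'|,|G''|,t|G'''|\le S$ and $\int_0S\omega_ft^{d-1}\dd t<\infty$.
\end{enumerate}
Case (i) forces $\omega_{\nabla f}(0+)=0$ and gives \eqref{c1}. Case (ii) gives \eqref{c2}. Here the continuity of $f$ is part of the definition of $\omega_f$ in \cite{GKL}, and it is automatic anyway by Remark \ref{cont}. So the monotone majorant, the third derivative, and the bound on $G''$ in (i) can all be dropped.
\end{rem}

The proof in \cite{GKL} first shows that distributional solutions of $\LL u=0$ have the mean-value property. It then uses the $C^2$ regularity of functions with that property, for which it refers to the method of \cite{BGPR}. That method goes back to Grzywny and Kwa\'snicki \cite[Theorem 1.7]{GK} and rests on estimates of averaged Poisson kernels; see \cite{BKP} for a later version. Finally, the Green potential of $f$ is treated by Hunt's formula, which has to be extended to recurrent processes, and by two lemmas on singular integrals. Here Proposition \ref{rep} replaces all of this potential theory, and Lemma \ref{dini} replaces the two lemmas. The L\'evy process itself is needed only to restate $\LL v=0$ as a mean-value property. No result of \cite{GKL} is used. Their representation theorem \cite[Theorem 1.1]{GKL}, which does not assume (A), is not reproved here.

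Some ingredients have appeared elsewhere. Splitting off a smooth tail and iterating a convolution identity are also the devices of \cite{GK,BGPR}, where they are applied to Poisson kernels. K\"uhn \cite{Ku} uses the product rule behind \eqref{comm} to localize Schauder estimates for bounded solutions, assuming gradient bounds for the heat kernel. Formula \eqref{grad} and its proof by mollification are a variant of a classical argument, cf.\ \cite{Bu} and \cite[Lemma 4.3]{GKL}. For operators of a fixed fractional order, further results with Dini data can be found in \cite{DK,CLWX}.

\medskip

Section \ref{sec:pre} fixes notation and states the standard facts we use. The convolution identity is derived in Section \ref{sec:weak}, and Theorem \ref{main} is proved in Section \ref{sec:diff}. Section \ref{sec:rem} contains two complements that the proof does not need. In the appendix we check that $G$ is a fundamental solution.

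\section{Preliminaries}\label{sec:pre}

We identify radial functions with their profiles and write $B_r=B(0,r)$, $D_r=\{x:\operatorname{dist}(x,D^c)>r\}$ and
\[
\omega_h(t)=\sup\{|h(x)-h(y)|:\ x,y\in D,\ |x-y|<t\},\qquad\omega_{\nabla f}=\max_i\omega_{\partial_if}.
\]
The notation $C^k$ implies no bounds, so $C^2(D)=C^2_{\mathrm{loc}}(D)$. By (A), \eqref{growth} and monotonicity, for each $a>0$ and all large $|z|$,
\begin{equation}\label{tail}
|\partial^\beta\nu(x-z)|\le C\nu^*(|z|-a)\le C(a)\big(1\wedge\nu^*(z)\big),\qquad|x|\le a,\ |\beta|\le2 .
\end{equation}
If $\varphi\in C_c^\infty(B_a)$, then $\LL\varphi$ is continuous and $|\LL\varphi(z)|\le\|\varphi\|_1\nu(|z|-a)$ for $|z|>a$. The equation $\LL u=f$ holds in $D$ in the distributional sense if $\int u\,\LL\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(D)$.

The symbol of $\LL$ is $-\psi$, where $\psi(\xi)=\int(1-\cos\xi\cdot y)\nu(y)\dd y$ is positive for $\xi\ne0$. For $t>0$, the function $e^{-t\psi}$ is the Fourier transform of a radial non-increasing probability density $p_t$, see \cite[Theorem 27.7]{Sa} and \cite{Wa}. As in \cite{GKL},
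\begin{equation}\label{Gdef}
G(x)=\int_0^\infty\big(p_t(x)-c_t\big)\dd t,\qquad x\neq0,
\end{equation}
where $c_t=0$ in the transient case, and $c_t=p_t(0)$ or $c_t=p_t(1)$ in the recurrent case. The choice of $c_t$ plays no role below. From now on we assume $G\in C^2(\Rd\setminus\{0\})$. The next lemma is proved in the appendix.

\begin{lem}\label{fund}
We have $G\in\Ll(\Rd)$ and $\LL G=-\delta_0$ in the distributional sense. Moreover,
\begin{equation}\label{Gtail}
\int_{|z|>a+2}\big(|G(z)|+|\nabla G(z)|\big)\nu(|z|-a)\dd z<\infty,\qquad a>0.
\end{equation}
\end{lem}

Let $X_t$ be the L\'evy process with densities $p_t$, and let $\tau_\Omega$ be its exit time from a bounded open set $\Omega$. A function $v$ has the \emph{mean-value property inside} $D$ if $v(x)=\E^xv(X_{\tau_\Omega})$, with absolute convergence, whenever $x\in\Omega\subset\subset D$. It is standard that $\sup_x\E^x\tau_\Omega<\infty$ and that
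\begin{equation}\label{dynkin}
\E^xv(X_{\tau_\Omega})-v(x)=\E^x\int_0^{\tau_\Omega}\LL v(X_t)\dd t,\qquad x\in\Omega,
\end{equation}
both for $v\in C_c^2(\Rd)$ (Dynkin's formula) and for Borel $v\ge0$ vanishing on $\overline\Omega$ (the Ikeda--Watanabe formula); see \cite[Section 2.1]{GK}. Hence \eqref{dynkin} holds, with absolute convergence, for every $v\in\Ls(\Rd)$ that is $C^2$ near $\overline\Omega$. Indeed, such a $v$ is the sum of a $C_c^2$ function and a function $w\in\Ls(\Rd)$ vanishing near $\overline\Omega$, and $\LL w^\pm=\nu*w^\pm$ is bounded on $\Omega$ by \eqref{tail}.

\section{Weak solutions}\label{sec:weak}

In this section we express a distributional solution locally through convolutions. Fix $\eps>0$ and a radial $\chi\in C_c^\infty(B_{3\eps})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2\eps}$. Put
\[
K=\chi G,\qquad\nu_0(y)=\chi(3y)\nu(y),\qquad\nu_1=\nu-\nu_0\in C^2(\Rd)\cap L^1(\Rd),
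\]
and
\[
\LL_0\varphi(x)=\LL\varphi(x)-\nu_1*\varphi(x)=\pv\int\big(\varphi(x+y)-\varphi(x)\big)\nu_0(y)\dd y-\|\nu_1\|_1\varphi(x).
\]
The operator $\LL_0$ is convolution with an even distribution supported in $B_\eps$, so it acts on all distributions. By Fubini's theorem, $\LL v=\LL_0v+\nu_1*v$ in the distributional sense if $v\in\Ll$ and $\nu_1*|v|$ is locally bounded. This applies to $v\in\Ls(\Rd)$ by \eqref{tail}, and to $v=G$ by Lemma \ref{fund}.

\begin{lem}\label{param}
The distribution $R=\LL_0K+\delta_0$ is a $C^1$ function supported in $B_{4\eps}$.
\end{lem}

\begin{proof}
The claim about the support is clear. Since $\LL_0G=-\delta_0-\nu_1*G$, we have
\[
R=Q-\chi\cdot(\nu_1*G),\qquad\text{where}\quad Q=\LL_0(\chi G)-\chi\LL_0G .
\]
Write $G=F+w$, where $w(x)=\chi(3x)G(x)$. Then $F\in C^2(\Rd)$, and $w$ is integrable and supported in $B_\eps$. Hence $\nu_1*w\in C^2$. The distributional gradient of $\nu_1*F$ is $\nu_1*\nabla F$, which is continuous by \eqref{Gtail} and dominated convergence. Thus $\nu_1*G\in C^1$.

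Both $w$ and $\LL_0w$ are supported in $B_{2\eps}$, where $\chi=1$. So $w$ contributes nothing to $Q$, and $Q=\LL_0(\chi F)-\chi\LL_0F$ can be computed pointwise:
\begin{equation}\label{comm}
\begin{split}
Q(x)={}&F(x)\ \pv\int\big(\chi(x+y)-\chi(x)\big)\nu_0(y)\dd y\\
&+\int\big(\chi(x+y)-\chi(x)\big)\big(F(x+y)-F(x)\big)\nu_0(y)\dd y .
\end{split}
\end{equation}
The first term is $F$ times a smooth function. In the second, the product of the two increments and its gradient in $x$ are $O(|y|^2)$ locally uniformly in $x$, because $\chi,F\in C^2$. Since $\int|y|^2\nu_0(y)\dd y<\infty$, we get $Q\in C^1$.
\end{proof}

\begin{prop}\label{rep}
Let $f\in C(D)$, and let $u\in\Ls(\Rd)$ satisfy $\LL u=f$ in $D$ in the distributional sense. Then $\nu_1*u\in C^2(\Rd)$ and
\begin{equation}\label{identity}
u=R*u+K*(\nu_1*u)-K*f\qquad\text{a.e.\ in }D_{4\eps}.
\end{equation}
\end{prop}

\begin{proof}
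The first claim follows from \eqref{tail} by differentiation under the integral sign. Since $K$ and the kernel of $\LL_0$ have compact support, convolution is associative and
\[
R*u-u=(\LL_0K)*u=K*(\LL_0u).
\]
Now $\LL_0u=f-\nu_1*u$ in $D$, and $K$ is supported in $B_{3\eps}$.
\end{proof}

\section{Twice differentiability}\label{sec:diff}

The Dini conditions are needed only for the term $K*f$ in \eqref{identity}. They enter through the following lemma.

\begin{lem}\label{dini}
Let $H\in L^1(\Rd)\cap C^1(\Rd\setminus\{0\})$ be supported in $B_r$, and let $h\in C(D)$. If $\int|\nabla H(y)|\,\omega_h(|y|)\dd y<\infty$, then $H*h\in C^1(D_r)$ and
\begin{equation}\label{grad}
\nabla(H*h)(x)=\int\nabla H(y)\big(h(x-y)-h(x)\big)\dd y,\qquad x\in D_r.
\end{equation}
\end{lem}

\begin{proof}
If $h$ is smooth, the left-hand side equals $-\int H(y)\nabla_y\big(h(x-y)-h(x)\big)\dd y$. Integrate by parts over $\{|y|>s\}$. The boundary term is at most $Cs\int_{|y|=s}|H|$, which tends to $0$ along some sequence $s\to0$ because $H\in L^1$. This gives \eqref{grad}.

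In general, apply this to mollifications $h_n$ of $h$. They converge to $h$ locally uniformly, and their moduli of continuity do not exceed $\omega_h$. On a compact subset of $D_r$, the right-hand sides of \eqref{grad} for $h_n$ and $h$ therefore differ by at most $2\int|\nabla H(y)|\big(\omega_h(|y|)\wedge\eta_n\big)\dd y$, where $\eta_n\to0$. This tends to $0$ by dominated convergence. As $H*h_n\to H*h$ locally uniformly, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
To prove regularity we may replace $D$ by a ball compactly contained in it. Then the moduli of continuity are bounded, and the integrability condition of Lemma \ref{dini} has to be checked only near the origin, where $K=G$.

We claim that $K*f\in C^2(D_{4\eps})$. Under \eqref{c1} we have $\partial_i(K*f)=K*\partial_if$, and Lemma \ref{dini} applies with $H=K$ and $h=\partial_if$.

Under \eqref{c2} the function $\nabla K$ is integrable and odd, so \eqref{grad} gives $\partial_i(K*f)=(\partial_iK)*f$. Now Lemma \ref{dini} applies with $H=\partial_iK$ and $h=f$. Indeed, $|\nabla^2G(y)|\le|G''(t)|+(d-1)|G'(t)|/t$ for $t=|y|$. The bound $|G'(t)|\le|G'(s)|+\int_t^s|G''|$, Tonelli's theorem and the monotonicity of $\omega_f$ yield, for small $s$,
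\begin{equation}\label{hardy}
(d-1)\int_0^s|G'(t)|\omega_f(t)t^{d-2}\dd t\le|G'(s)|\omega_f(s)s^{d-1}+\int_0^s|G''(t)|\omega_f(t)t^{d-1}\dd t<\infty .
\end{equation}
(For $d=1$ the term on the left is absent.) This proves the claim.

By Proposition \ref{rep}, $u$ is therefore the sum of $R*u$ and a $C^2$ function a.e.\ in $D_{4\eps}$. Since $R\in C^1_c(B_{4\eps})$ and $u\in\Ll$, we have $R*u\in C^1$, and hence $u\in C^1(D_{4\eps})$. Then $\partial_i(R*u)=(\partial_iR)*u\in C^1(D_{8\eps})$, and hence $u\in C^2(D_{8\eps})$. As $\eps$ is arbitrary, $u\in C^2(D)$.

It follows that $\LL u=\LL_0u+\nu_1*u$ is defined pointwise and continuous in each $D_\eps$, and that it represents the distribution $\LL u$ there. So $\LL u=f$ everywhere in $D$. Finally, the difference $v$ of two solutions lies in $\Ls(\Rd)\cap C^2(D)$ and satisfies $\LL v=0$ in $D$. By \eqref{dynkin} it has the mean-value property inside $D$.
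\end{proof}

\section{Remarks on the data}\label{sec:rem}

The following two remarks complete the comparison with \cite{GKL}.

\begin{rem}\label{cont}
The integral condition in \eqref{c2} already implies that $f$ is continuous, cf.\ \cite[Proposition 2.6]{GKL}. Suppose $\omega_f(0+)>0$. Then $\int_0|G''|t^{d-1}\dd t<\infty$, and \eqref{hardy} with $1$ in place of $\omega_f$ shows that the pointwise Hessian of $K$ is integrable. Applying \eqref{grad} twice as above, with $h(x)=\cos\xi\cdot x$ on $\Rd$, we find that $|\xi|^2\widehat K(\xi)$ is bounded. But Lemma \ref{param} gives $(\psi+\widehat{\nu_1})\widehat K=1-\widehat R\to1$ at infinity, while $\psi+\widehat{\nu_1}=o(|\xi|^2)$. This is a contradiction.
\end{rem}

\begin{rem}
Theorem \ref{main} concerns a given solution, and \cite[Theorem 1.2]{GKL} has to be read in the same way, because its hypotheses do not imply existence. For instance, let $D$ consist of infinitely many disjoint balls and let $f=b_j$ on the $j$th ball, so that $\omega_{\nabla f}=0$. Testing with a fixed bump function in each ball shows that any solution satisfies $|b_j|\le C_jC(u)$, with $C_j>0$ independent of $u$ and $f$. This is impossible for $b_j=jC_j$.

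The particular solution considered in \cite{GKL} is $-G_D[f]+P_D[g]$. Here $G_D[f](x)=\E^x\int_0^{\tau_D}f(X_t)\dd t$ and $P_D[g](x)=\E^xg(X_{\tau_D})$ for $x\in D$, extended to $D^c$ by $0$ and $g$, respectively. It does solve \eqref{DP} whenever $f\in L^1(D)$ and $P_D[|g|]<\infty$ in $D$. We verify this along the lines of \cite[Remark 2.1, Lemma 3.1]{GKL}. Let $\varphi\in C_c^\infty(D)$.

The operator $G_D$ is symmetric, $G_D[1]$ is bounded, and $G_D[\LL\varphi]=-\varphi$ by \eqref{dynkin}. Hence $G_D[f]\in L^1$ and $\int G_D[f]\,\LL\varphi=-\int f\varphi$.

For $v=P_D[g]$ we may assume $g\ge0$. The strong Markov property gives $v(x)=\E^0v(x+X_{\tau_{B_s}})$ for $x\in D_s$. Fix $r$ with $\nu(2r)>0$. By the Ikeda--Watanabe formula,
\[
\infty>v(x)\ge\nu(2r)\,\E^0\tau_{B_s}\int_{s<|z-x|<r}v(z)\dd z,\qquad x\in D_s,\ s<r.
\]
Finitely many of these annuli cover $\overline D$, so $v\in\Ls(\Rd)$. The smooth function $w(x)=\int v(x+y)\varphi(y)\dd y$ lies in $\Ls(\Rd)$ by \eqref{tail}, and $w(0)=\E^0w(X_{\tau_{B_s}})$ for all small $s$. By \eqref{dynkin} and the continuity of $\LL w$, we obtain $\int v\,\LL\varphi=\LL w(0)=0$.
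\end{rem}

\appendix
\section{The fundamental solution}

One test function gives the integrability of $G$ both at the origin and at infinity, whether the process is transient or recurrent.

\begin{proof}[\textbf{Proof of Lemma \ref{fund}}]
Fix $a>0$ and put $\rho=a+2$. Since $\int\LL\varphi=0$ for $\varphi\in C_c^\infty(\Rd)$, adding a constant to $G$ affects none of the assertions. So we may assume $G(\rho)=0$. Let
\[
G_T(x)=\int_0^T\big(p_t(x)-p_t(\rho)\big)\dd t .
\]
The integrand is non-negative in $B_\rho$ and non-positive outside. Hence $G_T\to G$ and $|G_T|\uparrow|G|$ as $T\to\infty$. By Fourier inversion, for every $\varphi\in C_c^\infty(\Rd)$,
\begin{equation}\label{GT}
\int G_T\,\LL\varphi=\int p_T\varphi-\varphi(0),\qquad\text{and}\qquad\int p_T\varphi=(2\pi)^{-d}\int e^{-T\psi}\widehat\varphi\longrightarrow0 .
\end{equation}

Let $\phi(x)=\exp\big(-1/(\rho^2-|x|^2)\big)$ in $B_\rho$ and $\phi=0$ elsewhere. It has a strict maximum at $0$, so $\LL\phi\le-c<0$ on some ball $B_s$ with $s<\rho$. For $|z|\ge\rho$ the set $B_{a+1}\cap B(z,|z|-a)$ contains a ball of radius $1/2$. After decreasing $c$, this gives $\LL\phi(z)=\nu*\phi(z)\ge c\,\nu(|z|-a)$. On $B_\rho\setminus B_s$ we have $0\le G_T\le G(s)$. Thus \eqref{GT} with $\varphi=\phi$ yields
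\[
c\int_{B_s}|G_T|+c\int_{|z|\ge\rho}|G_T(z)|\,\nu(|z|-a)\dd z\le\phi(0)+G(s)\|\LL\phi\|_1 .
\]
Letting $T\to\infty$, we obtain $G\in\Ll$ and the part of \eqref{Gtail} that involves $|G|$. For $\varphi\in C_c^\infty(B_a)$, dominated convergence in \eqref{GT} now gives $\int G\,\LL\varphi=-\varphi(0)$. Since $a$ is arbitrary, $\LL G=-\delta_0$.

Finally, $G$ is non-increasing and non-positive on $[\rho,\infty)$. So for integers $n\ge a+3$,
\begin{align*}
\int_n^{n+1}|G'(t)|\,\nu(t-a)\,t^{d-1}\dd t&\le|G(n+1)|\,\nu(n-a)\,(n+1)^{d-1}\\
&\le\int_{n+1}^{n+2}|G(t)|\,\nu(t-a-2)\,t^{d-1}\dd t .
\end{align*}
The sum over $n$ is finite by the bound for $|G|$ with $a+2$ in place of $a$. This proves \eqref{Gtail}.
\end{proof}

\end{document}
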